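\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\vol}{vol}

\title{\textsf{The number of realizations of a rigid graph in three or more dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimally rigid graph with generic edge lengths has finitely many realizations in $\CC^d$. These numbers are the coefficients of the multidegree of the closure of the Cayley--Menger variety in a product of projective lines, and we estimate the largest of them. Let $\beta_d=2^{1-d}\binom{2d}{d}$. We prove that for every $d\ge3$ there are graphs on $n$ vertices with $\beta_d^{\,n-o(n)}$ realizations; in three dimensions this is $5^{n-o(n)}$. We show that $\beta_d$ is the exact growth rate among graphs with few short cycles, and that no graph has more than $\big((1+O(d^{-1/4}))\beta_d\big)^n$ realizations. Hence the growth rate of the maximum is asymptotic to $2^{d+1}/\sqrt{\pi d}$.
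\end{abstract}

\section{\textsf{Introduction.}}

Three general spheres in $\CC^3$ meet in two points. So if we build a framework one joint at a time, attaching each new joint with three bars, the number of ways to assemble it doubles at every step. Most rigid frameworks cannot be built in this way, and they may have many more assemblies. How many can there be?

Let $M_d(n)$ be the largest number of non-congruent realizations in $\CC^d$ of a minimally rigid graph on $n$ vertices with generic edge lengths. B\'ezout's theorem gives $M_d(n)\le 2^{dn}$. The problem of finding tight bounds goes back to Borcea and Streinu \cite{BS}, and is described as a major open problem in \cite{BEV}. The known lower bounds come from gluing copies of small graphs found by computer, and they are far from the upper bounds. Our main result closes this gap asymptotically in the dimension. Throughout the paper we write
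\[
\beta_d=\frac{1}{2^{d-1}}\binom{2d}{d}=\big(1+O(1/d)\big)\frac{2^{d+1}}{\sqrt{\pi d}}.
\]

\begin{theorem}\label{thm:short}
There is an absolute constant $C$ such that, for every $d\geq 3$,
\[
\beta_d\ \le\ \liminf_{n\to\infty}M_d(n)^{1/n}\ \le\ \limsup_{n\to\infty}M_d(n)^{1/n}\ \le\ (1+Cd^{-1/4})\,\beta_d .
\]
\end{theorem}

The more precise Theorem \ref{thm:main} also shows that, in each fixed dimension, $\beta_d$ is the exact growth rate among graphs with few short cycles.

Here is the plan. Section \ref{sec:closure} introduces the variety that we study. Sections \ref{sec:results} and \ref{sec:combresults} state our geometric and combinatorial results, and Section \ref{sec:related} compares them with earlier work. Sections \ref{sec:ag} and \ref{sec:rigid} contain background. Sections \ref{sec:orient}, \ref{sec:matching} and \ref{sec:spheres} develop our three tools, which concern orientations, random matchings and random spheres. We combine them in Section \ref{sec:proofs}, and we treat spherical frameworks in Section \ref{sec:spherical}.

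\subsection{\textsf{Closures of Cayley--Menger varieties.}}\label{sec:closure}

For $p,q\in\CC^d$ let $p\cdot q=\sum_i p_iq_i$ and $f(p,q)=(p-q)\cdot(p-q)$. A \emph{realization} of a simple graph $G=(V,E)$ on $n>d$ vertices is a point $p\in(\CC^d)^V$. Its \emph{squared edge lengths} are the numbers $f(p_u,p_v)$ for $uv\in E$. Two realizations are \emph{congruent} if they differ by a translation and an element of $O(d,\CC)$.

\begin{definition}
The graph $G$ is \emph{minimally $d$-rigid} if $|E|=dn-\binom{d+1}{2}$ and a general point of $\CC^E$ is the vector of squared edge lengths of some realization. The number of congruence classes of such realizations is the \emph{realization number} $c_d(G)$.
\end{definition}

The \emph{Cayley--Menger variety} $X\subset\Aff^{\binom n2}$ is the Zariski closure of the set of squared edge lengths of the complete graph. Borcea and Streinu bounded $c_d(G)$ by the degree of $X$ in a single projective space, a number which does not distinguish one graph from another.

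A finer invariant is the multidegree. Ardila and Boocher \cite{AB} close a linear space $L\subset \Aff^E$ in the product of lines $(\PP^1)^E$, and show that the multidegree of the closure $\widetilde L$ lists the bases of the matroid of $L$, each with coefficient $1$. The multidegree of the closure $\widetilde X\subset(\PP^1)^{\binom n2}$ likewise lists the bases of the rigidity matroid, but now with multiplicities:
\begin{equation}\label{eq:mdeg}
\mdeg\widetilde X=\sum_{G\text{ minimally $d$-rigid}}c_d(G)\prod_{e\notin E(G)}t_e .
\end{equation}
In a product of lines we may treat each coordinate on its own. We put a probability density, concentrated near $0$, on every line. This writes each coefficient of \eqref{eq:mdeg} as the integral of a squared Pl\"ucker coordinate of the tangent space of $X$, and so replaces $X$ by a family of linear spaces. We cannot estimate any one of these Pl\"ucker coordinates, but we can estimate their sum over a well chosen family of bases.

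\subsection{\textsf{Our results on realization numbers.}}\label{sec:results}

Call a graph on $n$ vertices \emph{$(g,\eta)$-treelike} if deleting at most $\eta n$ of its vertices destroys all cycles of length less than $g$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\eps<1$.
\begin{enumerate}[(a)]
\item For all $g$ and $\eta>0$ and all large $n$, some $(g,\eta)$-treelike minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\ge(\beta_d-\eps)^n$.
\item There are $g$ and $\eta>0$ such that, for all large $n$, every $(g,\eta)$-treelike minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\le(\beta_d+\eps)^n$.
\item Every minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\le\big((1+Cd^{-1/4})\beta_d\big)^n$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Parts (a) and (c) imply Theorem \ref{thm:short}. The upper bounds also apply to real realizations with generic edge lengths, while the lower bound concerns complex realizations only. We do not determine the exact growth rate over all graphs in a fixed dimension.

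\subsubsection{\textsf{An example.}}

\begin{example}
Let $d=3$ and $n=6$. Then $X\subset\Aff^{15}$ has codimension $3$, so the monomials of $\mdeg\widetilde X$ correspond to triples of edges removed from $K_6$.
\end{example}

Removing a star leaves a graph which is not rigid, so its coefficient is $0$. Removing a perfect matching leaves the octahedron, which has $8$ realizations up to congruence, or $16$ if mirror images are counted separately \cite{GKT}. Removing any other triple leaves a graph built from a tetrahedron by attaching two vertices of degree $3$, and its coefficient is $4$. Thus $M_3(6)=8$.

For large $n$ the average degree is close to $6$, and the constant $\beta_3=5$ has a simple reading. Let each vertex choose three of its six edges, in one of $20$ ways. Each edge should be chosen by exactly one of its ends; there are three edges per vertex, so this costs a factor of about $2^{-3}$ per vertex. Each vertex then lies on three spheres, which meet in $2$ points, and $20\cdot 2^{-3}\cdot2=5$. This count ignores the fact that the centers of the spheres are themselves unknown, and that solutions may escape to infinity. The content of Theorem \ref{thm:main}(a) is that it is nevertheless correct on the exponential scale.

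\subsection{\textsf{Our results on orientations and matchings.}}\label{sec:combresults}

The upper bounds rest on the following estimates.

\begin{theorem}\label{thm:orient}
Let $G$ be a simple graph with $n$ vertices and at most $dn$ edges. Prescribe an outdegree $o_v\le d$ at each vertex, with $o_v=d$ for all but at most $d$ vertices. Let $O(G)$ be the number of orientations of $G$ with these outdegrees.
\begin{enumerate}[(a)]
\item Given $d$ and $\eps>0$, there are $g$ and $\eta>0$ such that $O(G)\le(\beta_d/2+\eps)^n$ whenever $G$ is $(g,\eta)$-treelike and $n$ is large.
\item If all degrees of $G$ are at least $d$, then $O(G)\le 2^{d/2}\big((1+Cd^{-1/4})\beta_d/2\big)^n$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

The lower bound rests on an inequality for determinants whose rows are produced by a random matching. It says that, on average, we lose little by keeping only one of the two summands of each row.

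\begin{theorem}\label{thm:matching}
Let $x_1,\dots,x_m,y_1,\dots,y_m$ be vectors in a complex vector space $U$, let $x_0=y_0=0$, and let $\Lambda$ be a linear functional on $\bigwedge^mU$. Then
\[
\sum_{\sigma\in S_m}\ \sum_{K\subseteq[m]}\Big|\Lambda\Big(\bigwedge_{i\in [m]-K}x_i\wedge\bigwedge_{i\in K}y_{\sigma(i)}\Big)\Big|^2
\ \le\ (m+1)\sum_{\sigma\in S_{m+1}}\ \sum_{j=0}^m\Big|\Lambda\Big(\bigwedge_{0\le i\le m,\ i\ne j}(x_i+y_{\sigma(i)})\Big)\Big|^2 ,
\]
where $S_m$ permutes $[m]=\{1,\dots,m\}$ and $S_{m+1}$ permutes $\{0,1,\dots,m\}$.
\end{theorem}

\subsection{\textsf{Motivation and related results.}}\label{sec:related}

Bartzos, Emiris and Schicho \cite{BES} used the multihomogeneous B\'ezout theorem to bound realization numbers by numbers of orientations. Our Proposition \ref{prop:bezout} is a version of their bound. Bartzos, Emiris and Vidunas \cite{BEV} estimated these orientations by eliminating vertices. Bartzos, Emiris and Tzamos \cite{BET} refined this to a bound with base $\big(2\binom{2d}{d}\big)^{1/2}$, the best that we know of. That base has order $2^d/d^{1/4}$, so Theorem \ref{thm:main}(c) improves it by a factor of order $d^{1/4}$ when $d$ is large. For small $d$ their bound remains the one to use, and the growth rate now lies in the following ranges:
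\[
\begin{array}{|r|cccc|}
\hline
d&3&4&5&6\\ \hline
\text{lower bound of Theorem \ref{thm:main}(a)}&5&8.75&15.75&28.875\\
\text{upper bound of \cite{BET}}&6.33&11.84&22.45&42.99\\ \hline
\end{array}
\]

In the other direction, Grasegger, Koutschan and Tsigaridas \cite{GKT} obtained a base of about $3.07$ for $d=3$ by gluing copies of a small graph. Grasegger \cite{Gr} improved such bounds with larger computations and extended them to higher dimensions. We know of no earlier lower bound whose base grows exponentially with $d$. In the plane, realization numbers have been expressed through graphic matroids and tropical geometry \cite{CGG,CDG}. Those methods use the factorization of the planar distance into two linear forms, which is not available for $d\ge3$. Huang and Larson \cite{HL} studied the multidegrees of closures of general affine varieties in products of lines, with applications to Gr\"obner bases.

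Several of our tools are borrowed. The number $\beta_d/2$ is Pauling's estimate for the number of Eulerian orientations per vertex of a $2d$-regular graph, which Schrijver \cite{Sch} proved to be a lower bound. Isaev, McKay and Zhang \cite{IMZ} studied its accuracy using Gaussian integrals. The low rank approximation in the proof of Theorem \ref{thm:orient}(b) is a standard mean-field argument; see \cite{BM}. The recursion in Lemma \ref{lem:trees} is a form of the Martin recursion for tree partitions, due to Panzer and Yeats \cite{PY}. Theorem \ref{thm:matching} adapts the quadrature of Marcus, Spielman and Srivastava \cite{MSS}, in the representation-theoretic form given to it by Hall, Puder and Sawin \cite{HPS}.

\section{\textsf{Preliminaries from algebraic geometry.}}\label{sec:ag}

\subsection{\textsf{Degree and multidegree.}}

The \emph{degree} $\deg\Phi$ of a polynomial map $\Phi:\CC^N\to\CC^N$ is the number of points in a general fiber; it is $0$ if $\Phi$ is not dominant. The Jacobian $\det D\Phi$ is nonzero at all points of a general fiber. By the inverse function theorem, every fiber has at most $\deg\Phi$ points where the Jacobian is nonzero.

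Let $Y\subset\Aff^E$ be an irreducible variety of dimension $N$, with closure $\widetilde Y\subset(\PP^1)^E$. For an $N$-subset $F\subseteq E$, the coefficient of $\prod_{e\notin F}t_e$ in $\mdeg\widetilde Y$ is the number of points of $\widetilde Y$ whose coordinates in $F$ take general prescribed values. These points avoid any given subvariety of smaller dimension, so the coefficient is the degree of the projection $Y\to\Aff^F$.

\begin{theorem}\cite[Theorem 1.3(c)]{AB}\label{thm:AB}
If $L$ is the kernel of a matrix, then $\mdeg\widetilde L=\sum_B\prod_{e\in B}t_e$, summing over the bases $B$ of the matroid of its columns.
\end{theorem}

For a variety with a polynomial parametrization, we compute the degrees of the coordinate projections as follows. All integrals are with respect to Lebesgue measure.

\begin{proposition}\label{prop:integral}
For any polynomial map $\Phi:\CC^N\to\CC^N$ and any probability density $\rho$ on $\CC$,
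\[
\deg\Phi=\int_{\CC^N}|\det D\Phi(p)|^2\prod_{e=1}^N\rho(\Phi_e(p))\,dp .
\]
\end{proposition}

\begin{proof}
The real Jacobian of $\Phi$ is $|\det D\Phi|^2$. By the area formula, the right side equals $\int|\Phi^{-1}(\lambda)|\prod_e\rho(\lambda_e)\,d\lambda$, and $|\Phi^{-1}(\lambda)|=\deg\Phi$ almost everywhere.
\end{proof}

\subsection{\textsf{The quadric.}}\label{sec:quadric}

Let $Q\subset\PP^{d+1}$ be the quadric $x\cdot x=0$, and let $h(x)=(x_{d+1}-\sqrt{-1}\,x_{d+2})/2$. The map
\[
\iota(p)=\big(2p,\ 1-p\cdot p,\ \sqrt{-1}\,(1+p\cdot p)\big)
\]
identifies $\CC^d$ with the open set $h\ne0$ of $Q$. It satisfies
\begin{equation}\label{eq:iota}
h(\iota(p))=1,\qquad \iota(p)\cdot\iota(q)=-2f(p,q).
\end{equation}
The real and imaginary parts of a point of $Q$ are orthogonal and have the same length, so the compact group $SO(d+2,\mathbb R)$ acts transitively on $Q$. Hence $Q$ has a unique invariant probability measure $\mu$. We regard $\mu$ as a measure on $\CC^d$, where it has a smooth positive density.

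\section{\textsf{Preliminaries from rigidity theory.}}\label{sec:rigid}

\subsection{\textsf{Realization numbers.}}

Our definition of minimal rigidity is equivalent to the usual one; see \cite{DG,CDG}. We use the standard fact that all degrees of a minimally $d$-rigid graph are at least $d$.

Two affinely spanning realizations are congruent if and only if they give the same point of $X$ \cite{GT}. The points of $X$ that do not come from affinely spanning realizations, together with those that come from non-spanning ones, lie in a subvariety of smaller dimension. Thus $c_d(G)$ is the degree of the projection $X\to\Aff^{E(G)}$, which proves \eqref{eq:mdeg}.

To remove congruences, choose distinct vertices $v_1,\dots,v_d$ and require $p_{v_k}\in\CC^{k-1}\times\{0\}$ for each $k$. Let $\Phi_G$ send such a realization to its squared edge lengths.

\begin{proposition}\cite[Lemma 3.3]{DG}\label{prop:pin}
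If $G$ is minimally $d$-rigid then $\deg\Phi_G=2^dc_d(G)$.
\end{proposition}

\begin{proposition}[compare \cite{BES}]\label{prop:bezout}
Let $G$ be minimally $d$-rigid. Put $o_{v_k}=k-1$ for $1\le k\le d$, and $o_v=d$ for all other vertices. Then $c_d(G)\le2^{n-d}\,O(G)$.
\end{proposition}

\begin{proof}
Work in $Q^V$, and let $H_v$ be the hyperplane class of the factor $v$. By \eqref{eq:iota}, the equation $f(p_u,p_v)=\lambda$ becomes $x_u\cdot x_v+2\lambda h(x_u)h(x_v)=0$, which has class $H_u+H_v$. The condition on $p_{v_k}$ consists of $d-k+1$ equations of class $H_{v_k}$. The points of a general fiber of $\Phi_G$ are nondegenerate solutions of these $dn$ equations. They persist when we perturb the equations to general ones of the same classes. These classes are base point free, so
\[
\deg\Phi_G\le\prod_{uv\in E}(H_u+H_v)\prod_{k=1}^dH_{v_k}^{d-k+1}=2^n\,O(G),
\]
because $H_v^{d+1}=0$ and $\prod_vH_v^d=2^n$. Now apply Proposition \ref{prop:pin}.
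\end{proof}

\subsection{\textsf{Pinned graphs.}}

A \emph{pinned graph} $H$ has a set $V$ of \emph{free vertices}, a finite set of \emph{pins}, which are fixed points of $\CC^d$, and $d|V|$ edges. Each edge joins a free vertex to another free vertex or to a pin; parallel edges are allowed. The squared edge lengths define a map $\Phi_H:(\CC^d)^V\to\CC^{d|V|}$, and we write $\deg H=\deg\Phi_H$. B\'ezout's theorem gives $\deg H\le2^{d|V|}$.

\begin{lemma}\label{lem:unpin}
Let $H$ be a pinned graph with $\deg H>0$. Add $d$ new vertices, and join them to each other and to all pins. The resulting graph $G$ is minimally $d$-rigid, and $c_d(G)\ge2^{-d}\deg H$.
\end{lemma}

\begin{proof}
Since $\deg H>0$, there are no parallel edges. If $G$ has $n$ vertices then it has $\binom d2+d(n-d)=dn-\binom{d+1}2$ edges. Translate the pins so that none lies on the last coordinate hyperplane; this does not change $\deg H$. Call the new vertices $v_1,\dots,v_d$ and place them at $0,e_1,\dots,e_{d-1}$.

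Each point of a general fiber of $\Phi_H$ now gives a point of one fixed fiber of $\Phi_G$. At such a point $D\Phi_G$ is block triangular, with one block for each $v_k$, one for each pin, and the block $D\Phi_H$. All of these blocks are invertible. So $\Phi_G$ is dominant and $\deg\Phi_G\ge\deg H$, and Proposition \ref{prop:pin} applies.
\end{proof}

\section{\textsf{Orientations and spanning trees.}}\label{sec:orient}

Let $\Gamma$ be a connected multigraph with $m+1$ vertices and $dm$ edges, and let $L$ be the kernel of its signed incidence matrix. By Theorem \ref{thm:AB}, $\mdeg\widetilde L$ is the spanning tree polynomial $\Psi_\Gamma=\sum_T\prod_{e\in T}t_e$. The $d$-fold self-intersection number of $\widetilde L$ is therefore the coefficient $F(\Gamma)$ of $\prod_et_e$ in $\Psi_\Gamma^d$. It counts the ordered partitions of the edges into $d$ spanning trees. We set $F(\Gamma)=0$ if $\Gamma$ is disconnected.

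\begin{lemma}\label{lem:trees}
We have $F(\Gamma)\le\big((2d)!/2^dd!\big)^m=(d!\,\beta_d/2)^m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. We may assume $F(\Gamma)>0$, so that $\Gamma$ has no loops and all degrees are at least $d$. The average degree is less than $2d$, so some vertex $v$ has degree $d+j$ with $0\le j<d$. Let $s=\sum_{e\ni v}t_e$.

Apply the matrix-tree theorem and take the Schur complement of the entry of $v$. This gives $\Psi_\Gamma=s\,\Psi_{\Gamma'}$, where $\Gamma'$ is $\Gamma-v$ together with a new edge $ab$ of weight $t_et_{e'}/s$ for each pair of edges $e=va$, $e'=vb$ with $a\ne b$.

By homogeneity, a term of $\Psi_{\Gamma'}^d$ which uses each edge of $\Gamma-v$ once uses exactly $j$ new edges. In $\Psi_\Gamma^d$ it is therefore multiplied by $s^{d-j}$. It contributes to $\prod_et_e$ only if the $j$ corresponding pairs are disjoint, and then it contributes with a factor $(d-j)!$. So $F(\Gamma)=(d-j)!\sum F(\Gamma'')$, where $\Gamma''$ ranges over the graphs obtained from $\Gamma-v$ by adding $j$ new edges with disjoint pairs. Each $\Gamma''$ has $m$ vertices and $d(m-1)$ edges, and there are at most $(d+j)!/\big(2^jj!(d-j)!\big)$ of them. Finally, $(d+j)!/(2^jj!)$ is nondecreasing for $0\le j\le d$, so it is at most $(2d)!/(2^dd!)$.
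\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orient}(a)]
Let $R_0$ be a set of at most $\eta n+d$ vertices which meets every cycle of length less than $g$ and contains every $v$ with $o_v\ne d$. Take one of our orientations. At each vertex outside $R_0$, color the $d$ outgoing edges with $d$ different colors. This gives $d!^{\,n-|R_0|}O(G)$ colored orientations.

The directed cycles of any one color avoid $R_0$, are vertex-disjoint, and have length at least $g$. Add to $R_0$ one vertex from each monochromatic directed cycle. We get a set $R$ of size at most $k=\lfloor\eta n+d+dn/g\rfloor$. Record the set $R$, and the at most $dk$ edges with tail in $R$, along with their directions and colors. The number of possible records is at most
\[
(2d+2)^{dk}\sum_{i\le k}\binom ni\sum_{i\le dk}\binom{dn}{i}.
\]
For any given $\eps'>0$ this is at most $e^{\eps'n}$ once $\eta$ is small and $g$ and $n$ are large.

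Now delete the recorded edges and identify $R$ to a single vertex. The resulting multigraph $\Gamma$ depends only on the record. Its color classes are spanning trees directed towards $R$, and these trees determine the remaining directions. By Lemma \ref{lem:trees},
\[
d!^{\,n-|R_0|}\,O(G)\le e^{\eps'n}(d!\,\beta_d/2)^n .
\]
Taking $\eps'$ and $\eta$ small enough proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orient}(b)]
Since $O(G)\le2^{dn}$, we may assume that $d$ is larger than an absolute constant. Let $\delta=d^{-1/4}$; all implied constants below are absolute. It suffices to show that
\begin{equation}\label{eq:goal}
O(G)\le2^{d/2}\,2^{dn}\,e^{O(\delta n)}(\pi d)^{-n/2}.
\end{equation}
Let $U$ be the set of vertices with $o_v=d$ and $\deg v\le2d(1-\delta)$.

\medskip\noindent\emph{Case 1: $|U|\ge\delta n$.} In a uniformly random orientation, the sum of the outdegrees over $U$ has mean at most $d(1-\delta)|U|$. It is a constant plus a sum of at most $2d|U|$ independent fair bits. By Hoeffding's inequality it equals $d|U|$ with probability at most $e^{-\delta^2d|U|}\le e^{-d^{1/4}n}$, which gives \eqref{eq:goal}.

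\medskip\noindent\emph{Case 2: $|U|<\delta n$.} The number $O(G)$ is a coefficient of $\prod_{uv\in E}(t_u+t_v)$. It is therefore at most the mean of the absolute value of this product over the torus $|t_v|=1$. On the torus,
\[
|t_u+t_v|=\sqrt{4-|t_u-t_v|^2}\le2e^{-|t_u-t_v|^2/8}.
\]
Let $N$ be the matrix with entry $(\deg u\deg v)^{-1/2}$ at each adjacent pair $u,v$ and zeros elsewhere. Its eigenvalues are at most $1$. Since $G$ is simple and its degrees are at least $d$, we have $\operatorname{tr}N^2\le n/d$. So the orthogonal projection $P$ onto the span of the eigenvectors with eigenvalue greater than $\delta$ has rank $r\le n/(d\delta^2)=nd^{-1/2}$. Setting $x_v=t_v\sqrt{\deg v/8}$, we get
\[
\frac18\sum_{uv\in E}|t_u-t_v|^2=x^*(I-N)x\ge(1-\delta)\|x-Px\|^2,\qquad \|x\|^2\le dn/4 .
\]
The ball of radius $\sqrt{dn}/2$ in the image of $P$ has a $\sqrt{\delta n}$-net $\mathcal N$ of size at most $(1+\sqrt{d/\delta})^{2r}=e^{O(\delta n)}$. For each $x$, some $y\in\mathcal N$ satisfies $\|x-y\|^2\le\|x-Px\|^2+\delta n$. Therefore
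\begin{equation}\label{eq:net}
\prod_{uv\in E}|t_u+t_v|\le2^{dn}e^{\delta n}\sum_{y\in\mathcal N}\ \prod_ve^{-(1-\delta)|x_v-y_v|^2}.
\end{equation}

For large $a$ and any $w\in\CC$, the mean of $e^{-a|t-w|^2}$ over the circle $|t|=1$ is at most $(1+O(a^{-1/4}))/\sqrt{4\pi a}$. To see this, assume $w\ge0$ and write $|e^{i\phi}-w|^2=(1-w)^2+4w\sin^2(\phi/2)$. If $w\le1-a^{-1/4}$ the mean is at most $e^{-\sqrt a}$. Otherwise Laplace's method bounds it by $(1+O(1/a))/\sqrt{4\pi aw}$.

Apply this to each factor in \eqref{eq:net}, with $a=(1-\delta)\deg v/8$. We obtain
\[
O(G)\le2^{dn}e^{O(\delta n)}\prod_v\Big(\frac{2}{\pi\deg v}\Big)^{1/2}.
\]
All degrees are at least $d$, and all but at most $\delta n+d$ of them exceed $2d(1-\delta)$. This gives \eqref{eq:goal}.
\end{proof}

\section{\textsf{The matching inequality.}}\label{sec:matching}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
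We may assume $m\ge1$. Let $x,y:\CC^{m+1}\to U$ be the linear maps sending $e_i$ to $x_i$ and $y_i$. Let $T\subset\CC^{m+1}$ be the subspace of vectors with coordinate sum $0$, with a real orthonormal basis $w_1,\dots,w_m$. For $I\subseteq[m]$ write $w_I$, $x_I$ and $y_I$ for the corresponding wedge products, and put
\[
a_k=\sum_{|I|=m-k,\ |J|=k}|\Lambda(x_I\wedge y_J)|^2,\qquad
a'_k=\sum_{|I|=m-k,\ |J|=k}|\Lambda(x(w_I)\wedge y(w_J))|^2 .
\]
The left side of the theorem equals $\sum_kk!(m-k)!\,a_k$.

For $\sigma\in S_{m+1}$, the sum over $j$ on the right side is the squared norm of the functional $\Lambda\circ\bigwedge^m(x+y\sigma)$ on $\bigwedge^m\CC^{m+1}$. It is thus at least $|\varphi(\sigma)|^2$, where $\varphi(\sigma)$ is the value of this functional on the unit vector $w_{[m]}$. Expanding,
\[
\varphi(\sigma)=\sum_{|K|=|J|}\pm\,\Lambda\big(x(w_{[m]-K})\wedge y(w_J)\big)\,\langle\sigma w_K,w_J\rangle ,
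\]
with signs that do not depend on $\sigma$. The representations $\bigwedge^kT$ of $S_{m+1}$, for $0\le k\le m$, are the hook representations, so they are irreducible and pairwise non-isomorphic \cite[\S3.2, \S4.1]{FH}. Schur orthogonality gives
\[
\sum_{\sigma\in S_{m+1}}|\varphi(\sigma)|^2=(m+1)!\sum_k\binom mk^{-1}a'_k=(m+1)\sum_kk!(m-k)!\,a'_k .
\]

It remains to show that $a_k'\ge a_k/(m+1)^2$. Since $x_0=y_0=0$, the restrictions of $x$ and $y$ to $T$ factor through the isomorphism $P:T\to\CC^m$ that forgets the $0$th coordinate. One singular value of $P$ is $(m+1)^{-1/2}$ and the others equal $1$. Hence all singular values of $\bigwedge^{m-k}P\otimes\bigwedge^kP$ are at least $1/(m+1)$. Now $a_k$ is the squared norm of a functional on $\bigwedge^{m-k}\CC^m\otimes\bigwedge^k\CC^m$, and $a_k'$ is the squared norm of its pullback under this map. The claim follows.
\end{proof}

\section{\textsf{Intersections of random spheres.}}\label{sec:spheres}

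We need a way of choosing $d$ random spheres so that their intersection points are distributed almost like their centers. Small radii and the measure $\mu$ of Section \ref{sec:quadric} will do this.

For general $q_1,\dots,q_d\in\CC^d$, consider the system
\begin{equation}\label{eq:spheres}
f(p,q_k)=\lambda_k\qquad(1\le k\le d).
\end{equation}
The differences of these equations cut out a line whose direction is not isotropic. So for every $\lambda$ the system has two solutions, counted with multiplicity, and they vary continuously with $\lambda$.

Let $\rho$ be a continuous probability density on $\CC$. Choose $q_1,\dots,q_d$ with law $\mu$ and $\lambda_1,\dots,\lambda_d$ with density $\rho$, all independently. Let $p$ be one of the two solutions of \eqref{eq:spheres}, chosen uniformly. By the change of variables $\lambda_k=f(p,q_k)$, the law of $(p,q_1,\dots,q_d)$ is
\begin{equation}\label{eq:law}
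\tfrac12K(p,q)\,dp\,d\mu(q_1)\cdots d\mu(q_d),\qquad K(p,q)=\big|\det\big(2(p-q_k)\big)_{k=1}^d\big|^2\prod_{k=1}^d\rho(f(p,q_k)).
\end{equation}

\begin{lemma}\label{lem:stationary}
As the support of $\rho$ shrinks to $0$, the law of $p$ tends to $\mu$ in total variation.
\end{lemma}

\begin{proof}
First set $\lambda=0$. By \eqref{eq:iota}, the two solutions are the points where $Q$ meets the line orthogonal to $\iota(q_1),\dots,\iota(q_d)$. This description is equivariant under $SO(d+2,\mathbb R)$. So the law of $p$ is invariant, and it must equal $\mu$.

Now condition on $y=(q_2-q_1,\dots,q_d-q_1)$. For almost every $y$, the point $q_1$ has a conditional density $g_y$. The system \eqref{eq:spheres} is translation invariant, so its solutions are $q_1+\psi^+$ and $q_1+\psi^-$, where the pair $\{\psi^+,\psi^-\}$ depends only on $y$ and $\lambda$, and is continuous in $\lambda$. Given $y$ and $\lambda$, the density of $p$ is $\frac12\big(g_y(\cdot-\psi^+)+g_y(\cdot-\psi^-)\big)$. Translation is continuous in $L^1$, so this density converges in $L^1$, as $\lambda\to0$, to its value at $\lambda=0$. Dominated convergence in $y$ finishes the proof.
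\end{proof}

Next we discretize. Let $\B$ be a finite set of disjoint closed balls in $\CC^d$, and let $z_A$ be the center of $A\in\B$. For $A,B\in\B$ define
\[
r_{AB}=r_{BA}=\min_{p\in A,\ q\in B}\rho(f(p,q)),\qquad u_{AB}=2\sqrt{r_{AB}}\,(z_A-z_B)\in\CC^d .
\]
A \emph{pattern} is a tuple $(A;B_1,\dots,B_d)\in\B^{d+1}$. Its \emph{weight} is
\[
W(A;B_1,\dots,B_d)=\vol(A)\,|\det(u_{AB_1},\dots,u_{AB_d})|^2 .
\]
Let $Z$ be the sum of $W(A;B_1,\dots,B_d)\prod_k\mu(B_k)$ over all patterns, and let $\nu$ be the probability distribution on patterns obtained by dividing these terms by $Z$. Under $\nu$, let $\nu_0$ be the law of $A$. By symmetry $B_1,\dots,B_d$ have a common law, which we call $\nu_1$.

\begin{proposition}\label{prop:balls}
For every $\xi>0$ we can choose $\rho$ and $\B$ so that $Z\ge2-\xi$ and $\|\nu_0-\nu_1\|_1\le\xi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stationary}, choose $\rho$ so that the law of $p$ is within $\xi/2$ of $\mu$ in $L^1$. Let $\xi'>0$, and choose a cube which contains $p,q_1,\dots,q_d$ with probability greater than $1-\xi'$. By Vitali's covering theorem, the cube contains a finite set $\B$ of disjoint balls, with radii as small as we please, whose union still contains $p,q_1,\dots,q_d$ with probability greater than $1-\xi'$.

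As the radii tend to $0$, uniform continuity shows that $W(A;B_1,\dots,B_d)/\vol(A)-K(p,q)$ tends to $0$, uniformly over all patterns and all $p\in A$, $q_k\in B_k$. So by \eqref{eq:law} we can arrange that
\[
\sum_{(A;B_1,\dots,B_d)}\Big|\tfrac12W(A;B_1,\dots,B_d)\prod_k\mu(B_k)-\Pr\big[p\in A,\ q_1\in B_1,\dots,q_d\in B_d\big]\Big|\le\xi' .
\]
It follows that $|Z/2-1|\le2\xi'$. It also follows that $\nu_0$ and $\nu_1$ are within $O(\xi')$ in $L^1$ of the functions $A\mapsto\Pr[p\in A]$ and $B\mapsto\mu(B)$, respectively. These two functions are within $\xi/2$ of each other, so it suffices to take $\xi'$ small.
\end{proof}

\section{\textsf{Proofs of our main theorems.}}\label{sec:proofs}

\begin{mainthm}
Let $d\ge3$ and $0<\eps<1$.
\begin{enumerate}[(a)]
\item For all $g$ and $\eta>0$ and all large $n$, some $(g,\eta)$-treelike minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\ge(\beta_d-\eps)^n$.
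\item There are $g$ and $\eta>0$ such that, for all large $n$, every $(g,\eta)$-treelike minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\le(\beta_d+\eps)^n$.
\item Every minimally $d$-rigid graph $G$ on $n$ vertices has $c_d(G)\le\big((1+Cd^{-1/4})\beta_d\big)^n$, where $C$ is an absolute constant.
\end{enumerate}
\end{mainthm}

\begin{proof}[Proof of (b) and (c)]
Combine Proposition \ref{prop:bezout} with Theorem \ref{thm:orient}(a) and (b), respectively.
\end{proof}

For part (a) we need three lemmas. Fix $0<\xi<1/2$, and fix $\rho$ and $\B$ as in Proposition \ref{prop:balls}. All of our pinned graphs will have the pins $z_B$ for $B\in\B$. Their free vertices form a set $V=V_1\sqcup V_2$ with two \emph{sides} of size $\ell$. The symbol $o(\ell)$ refers to $\ell\to\infty$ with all other data fixed.

A \emph{typing} is a function $\tau:V\to\B$; we write $\vol(\tau)=\prod_v\vol(\tau(v))$. For $v\in V$ and $B\in\B$, let $\alpha_\tau(v,B)$ be the linear form on $(\CC^d)^V$ which takes the dot product of $u_{\tau(v)B}$ with the $v$th component. Given a pinned graph $H$, let $J(H,\tau)$ be the square matrix with the following rows:
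\[
\alpha_\tau(v,\tau(v'))+\alpha_\tau(v',\tau(v))\ \text{ for each edge }vv',\qquad
\alpha_\tau(v,B)\ \text{ for each edge from $v$ to }z_B .
\]

\begin{lemma}\label{lem:mean}
Every pinned graph $H$ satisfies $\deg H\ge\sum_\tau\vol(\tau)\,|\det J(H,\tau)|^2$.
\end{lemma}

\begin{proof}
Restrict the integral in Proposition \ref{prop:integral} to the disjoint sets $\prod_v\tau(v)$. On such a set, the factor $\rho$ of each edge is at least the corresponding number $r_{AB}$. The polynomial $\det D\Phi_H$ is holomorphic, so its mean over a product of balls is its value at the center. Hence the mean of $|\det D\Phi_H|^2$ is at least its value at the center. Multiplying each row of $D\Phi_H$ at the center by its $\sqrt{r_{AB}}$ gives $J(H,\tau)$.
\end{proof}

Give each free vertex $2d$ numbered half-edges. A \emph{skeleton} $\Sigma$ declares each half-edge to be \emph{open}, \emph{unused}, or \emph{pinned} to some $z_B$. We require both sides to have the same number $m$ of open half-edges, and we require $2d\ell-m$ half-edges in total to be pinned. A \emph{matching} $\sigma$ is a bijection from the open half-edges of $V_1$ to those of $V_2$. It produces a pinned graph $H(\Sigma,\sigma)$ with $2d\ell=d|V|$ edges. Let $D(\sigma)$ be the largest degree of a pinned graph whose edges between free vertices are among the edges of $\sigma$.

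An \emph{orientation} $\omega$ of $\sigma$ selects one half-edge of each matched pair. Form the matrix $J(\Sigma,\sigma,\omega,\tau)$ from $J(H(\Sigma,\sigma),\tau)$ by keeping, in the row of each matched pair, only the summand of the selected half-edge. Define
\[
Y(\Sigma,\sigma)=\sum_{\omega,\tau}\vol(\tau)\,|\det J(\Sigma,\sigma,\omega,\tau)|^2 .
\]
Suppose that every vertex has exactly $d$ \emph{outgoing} half-edges, meaning selected or pinned ones. Then the matrix is block diagonal, and the corresponding term of $Y$ is
\begin{equation}\label{eq:block}
\prod_{v\in V}W\big(\tau(v);B_1(v),\dots,B_d(v)\big),
\end{equation}
where $B_k(v)$ is the type of the vertex, or the ball of the pin, at the far end of the $k$th outgoing half-edge of $v$.

\begin{lemma}\label{lem:decouple}
For any skeleton $\Sigma$ and a uniformly random matching $\sigma$,
\[
\EE\,Y(\Sigma,\sigma)\le(m+1)^{3|\B|^2}\,\EE\,D(\sigma).
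\]
\end{lemma}

\begin{proof}
Given $\tau$ and $\sigma$, the \emph{class} $(A,B)$ consists of the matched pairs which join a vertex of type $A$ in $V_1$ to a vertex of type $B$ in $V_2$. Group the terms of $\sum_\sigma Y(\Sigma,\sigma)$ according to $\tau$ and the set of half-edges in each class. Within a group, $\sigma$ ranges over all choices of one bijection for each class.

In the class $(A,B)$, attach the form $x_i=\alpha_\tau(v,B)$ to a half-edge $i$ at $v\in V_1$, and the form $y_i=\alpha_\tau(v',A)$ to a half-edge $i$ at $v'\in V_2$. These forms do not depend on the bijection. When the other rows are fixed, the determinant is a linear functional of the wedge product of the rows of this class. So we may apply Theorem \ref{thm:matching} to one class after another, at a total cost of at most $(m+1)^{|\B|^2}$.

A term of the resulting upper bound is given by a group and, for each class, a bijection $\sigma_{AB}$ and an omitted index $j_{AB}$. Here both sides of the class have been enlarged by the symbol $0$. Let $i_{AB}=\sigma_{AB}^{-1}(0)$. Let $\bar\sigma$ be the matching which agrees with the bijections $\sigma_{AB}$, except that it joins $i_{AB}$ to $\sigma_{AB}(0)$ whenever $i_{AB}\neq0$. The term is determined by $\tau$, by $\bar\sigma$, and by the list $\theta=(i_{AB},j_{AB})_{A,B\in\B}$. There are at most $(m+1)^{2|\B|^2}$ such lists.

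A nonzero term equals $\vol(\tau)|\det J(H,\tau)|^2$, where $H$ is obtained from $H(\Sigma,\bar\sigma)$ by the following changes in each class $(A,B)$.
\begin{itemize}
\item If $i_{AB}=0$, the term vanishes unless $j_{AB}=0$, and then nothing changes.
\item If $i_{AB}\ne0$, cut the edge containing $i_{AB}$. Pin $i_{AB}$ to $z_B$ and pin $\bar\sigma(i_{AB})$ to $z_A$. Then delete the edge containing $j_{AB}$ if $j_{AB}\ne0$, or the edge containing $\bar\sigma(i_{AB})$ if $j_{AB}=0$.
\end{itemize}
The pinned graph $H$ depends on $\bar\sigma$ and $\theta$, but not on $\tau$. By Lemma \ref{lem:mean}, the terms with a given $\bar\sigma$ and $\theta$ add up to at most $\deg H\le D(\bar\sigma)$. Summing over $\bar\sigma$ and $\theta$ proves the lemma.
\end{proof}

Let $\mathsf h(x)=-x\log x-(1-x)\log(1-x)$.

\begin{lemma}\label{lem:count}
For all large $\ell$ there is a skeleton $\Sigma$ with $m\ge d\ell$ and
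\[
\EE\,Y(\Sigma,\sigma)\ge e^{-o(\ell)}\Big((1-\xi/2)\,e^{-4d\,\mathsf h(\xi/2)}\,\beta_d\Big)^{2\ell}.
\]
\end{lemma}

\begin{proof}
Consider a list of $\ell$ patterns $(A;B_1,\dots,B_d)$. For $B\in\B$, let $a_B$ be the total number of occurrences of $B$ among the entries $B_k$, and let $b_B$ be $d$ times the number of patterns with $A=B$. Both $\sum a_B$ and $\sum b_B$ equal $d\ell$.

Choose the patterns independently with law $\nu$. By Proposition \ref{prop:balls} and the law of large numbers, $\sum_B|a_B-b_B|\le2\xi d\ell$ with probability tending to $1$. The pair $(a,b)$ takes polynomially many values in $\ell$. So we may fix a value satisfying this inequality which has probability $e^{-o(\ell)}$. Let $w$ be the sum, over all lists with these counts, of the product of the weights $W$ of their patterns. Then
\begin{equation}\label{eq:w}
w=\frac{e^{-o(\ell)}Z^\ell}{\prod_B\mu(B)^{a_B}}\ge e^{-o(\ell)}Z^\ell\frac{(d\ell)!}{\prod_Ba_B!},
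\end{equation}
where the inequality follows from the multinomial theorem and $\sum_B\mu(B)\le1$. Put
\[
m_B=\min(a_B,b_B),\qquad j=\sum_B(a_B-m_B)\le\xi d\ell,\qquad m=2(d\ell-j)\geq d\ell .
\]

We now construct many tuples $(\Sigma,\sigma,\omega,\tau)$.
\begin{enumerate}[1.]
\item At each vertex declare $d$ half-edges to be outgoing, and the others to be incoming.
\item On each side, assign to the vertices a list of patterns with counts $(a,b)$. This gives each vertex a type, and it gives the $k$th outgoing half-edge the \emph{target} $B_k$.
\item For each side and each $B$, take the first $m_B$ outgoing half-edges on that side with target $B$, and the first $m_B$ incoming half-edges at vertices of type $B$ on the other side. Match them in any of the $m_B!$ ways, selecting the outgoing half-edge of each pair.
\end{enumerate}
Pin the remaining outgoing half-edges to the centers of their targets, and leave the remaining incoming ones unused. The resulting tuple determines all of the choices that we made, and its contribution to $Y$ is \eqref{eq:block}. So the contributions add up to
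\[
\binom{2d}{d}^{2\ell}w^2\prod_Bm_B!^2 .
\]

Each skeleton that arises has, on each side, $j$ unused half-edges and $a_B-m_B$ half-edges pinned to $z_B$. So the number of these skeletons is at most
\[
\bigg(\binom{2d\ell}{j}^2\frac{j!}{\prod_B(a_B-m_B)!}\bigg)^2 .
\]
Each has $m!\le4^{d\ell}(d\ell-j)!^2$ matchings. Dividing, and using \eqref{eq:w}, we find a skeleton with
\[
\EE\,Y(\Sigma,\sigma)\ge e^{-o(\ell)}\bigg(\frac{Z}{2^d}\binom{2d}{d}\bigg)^{2\ell}\binom{2d\ell}{j}^{-4}\bigg(\binom{d\ell}{j}\Big/\prod_B\binom{a_B}{a_B-m_B}\bigg)^2 .
\]
The last factor is at least $1$ by Vandermonde's identity. To finish, use $Z\ge2-\xi$ and $\binom{2d\ell}{j}\le e^{2d\ell\,\mathsf h(\xi/2)}$.
\end{proof}

\begin{proof}[Proof of (a)]
Choose $\xi$ so small that $\gamma=(1-\xi/2)e^{-4d\,\mathsf h(\xi/2)}\beta_d$ exceeds $\beta_d-\eps$. Given a large $n$, let $\ell=\lfloor(n-d-|\B|)/2\rfloor$. By Lemmas \ref{lem:decouple} and \ref{lem:count}, there is a skeleton with $m\ge d\ell$ and
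\begin{equation}\label{eq:ED}
\EE\,D(\sigma)\ge e^{-o(\ell)}\gamma^{2\ell}.
\end{equation}

We check that matchings with many short cycles contribute a negligible amount. There are at most $(8d^2\ell)^s$ potential cycles of length $s$, since a cycle is given by $s$ vertices and two half-edges at each. Any $s'$ prescribed disjoint pairs are all matched with probability at most $(m-s')!/m!\le(e/m)^{s'}$. Hence $\sigma$ contains $k$ vertex-disjoint cycles of length less than $g$ with probability at most $\kappa^k/k!$, where $\kappa=\sum_{s<g}(8ed)^s$. For $k=\lceil\eta\ell/g\rceil$ this tends to $0$ faster than any exponential in $\ell$, whereas $D(\sigma)\le2^{2d\ell}$ always.

So by \eqref{eq:ED} there is a matching $\sigma$ with $D(\sigma)\ge e^{-o(\ell)}\gamma^{2\ell}$ that does not have $k$ disjoint short cycles. Deleting the vertices of a maximal family of disjoint short cycles removes at most $\eta\ell$ vertices and destroys all short cycles of $\sigma$.

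Let $H$ be a pinned graph attaining $D(\sigma)$. Add one isolated pin if needed, so that $H$ has $n-d$ vertices, and apply Lemma \ref{lem:unpin}. We get a minimally $d$-rigid graph $G$ on $n$ vertices with
\[
c_d(G)\ge2^{-d}e^{-o(\ell)}\gamma^{2\ell}\ge(\beta_d-\eps)^n
\]
for large $n$. Only boundedly many vertices of $G$ lie outside $V$, so $G$ is $(g,\eta)$-treelike for large $n$.
\end{proof}

\section{\textsf{The spherical case.}}\label{sec:spherical}

One may also realize a minimally $d$-rigid graph $G$ on the complex sphere $x\cdot x=1$ in $\CC^{d+1}$. Let $c_d^*(G)$ be the number of realizations with generic edge lengths, up to $O(d+1,\CC)$. Dewar and Grasegger \cite{DG} proved that $c_d(G)\le c_d^*(G)$. They also proved that $c_d^*(G)=c_{d+1}(\widehat G)$, where the cone $\widehat G$ is obtained by joining a new vertex to all vertices of $G$.

\begin{theorem}
Theorem \ref{thm:main} remains true with $c_d^*$ in place of $c_d$.
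\end{theorem}

\begin{proof}
Part (a) follows from $c_d\le c_d^*$. For (b) and (c), apply Proposition \ref{prop:pin} to $\widehat G$, with the new vertex at the origin and $p_{v_k}\in\CC^k\times\{0\}$ for $1\le k\le d$. Each vertex of $G$ then lies on its own $d$-dimensional quadric $p_v\cdot p_v=\lambda_v$, which we close in $\PP^{d+1}$. Each edge of $G$ prescribes a value of $p_u\cdot p_v$, an equation of class $H_u+H_v$. The condition on $p_{v_k}$ again consists of $d-k+1$ equations of class $H_{v_k}$. The proof of Proposition \ref{prop:bezout} now gives $2^{d+1}c_d^*(G)\le2^nO(G)$, and Theorem \ref{thm:orient} applies.
\end{proof}

\section{\textsf{Future directions.}}

\begin{itemize}
\item What is the exact growth rate of $M_3(n)$? By Theorem \ref{thm:main}(b), any family with growth rate greater than $5$ must have linearly many disjoint cycles of bounded length.
\item Our lower bound uses the holomorphy of the Jacobian and counts complex points. Can a graph have $2^{(1-o(1))dn}$ real realizations when $d$ is large?
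\item The graphs of Theorem \ref{thm:main}(a) are found by averaging. Is there an explicit family with the same growth rate?
\item The argument of Section \ref{sec:spheres} used a transitive action of a compact group. Which other varieties have closures in $(\PP^1)^E$ whose largest multidegrees can be estimated in this way? Determinantal varieties, whose multidegrees count low rank matrix completions, are natural candidates.
\end{itemize}

\end{document}
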